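\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{The Minimum Degree Throughout the $d$-process, for Every $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

In the $d$-process, random edges are added to an empty graph on $n$ vertices subject to the maximum degree being at most $d$. For fixed $d$, Hofstad showed that the steps at which the minimum degree increases converge, after rescaling, to independent exponential variables. We find the limiting behavior of these steps for every $2\le d\le n-2$. We give a necessary and sufficient condition for the exponential limit, and another for independence. In particular, the independent exponential limits persist exactly as far as $d=o(\ln n)$, though the original scaling must be changed once $d$ reaches $\sqrt{\ln n/\ln\ln n}$. For $d\gg\ln n$ we obtain the joint distribution of all the steps at once, and the distribution of the minimum degree of the final graph.

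\section{Introduction}

The \emph{$d$-process} is the sequence $G_0,G_1,\dots$ in which $G_0$ is the empty graph on $n$ vertices, and each step adds a uniformly random non-edge whose ends both have degree less than $d$. When no such pair is left, the graph stays constant. For fixed $d$, Ruci\'nski and Wormald \cite{RW92} proved that with high probability (w.h.p.) the final graph has $\lfloor dn/2\rfloor$ edges.

Let $T_\ell$ be the first step at which the minimum degree exceeds $\ell$, with $T_\ell=\infty$ if there is none. The problem of finding $T_0$ for $d=2$ was posed in \cite{RW97}. Hofstad \cite{Hof} proved that, for fixed $d$, the variables
\begin{equation}\label{eq:hof}
\frac{(d-1)!\,(dn-2T_\ell)}{\ell!\,(\ln n)^{d-1-\ell}},\qquad 0\le \ell\le d-2,
\end{equation}
converge to independent exponentials of mean 1. Ruci\'nski and Wormald \cite{RW23} obtained the marginal laws from a coupling with balls in bins. Both papers keep $d$ fixed, and we know of no earlier result on these variables when $d$ grows.

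We let $d$ and $\ell$ be arbitrary functions of $n$. Place $n-1$ independent uniform points in $[0,1]$, and let $B(p)$ count those in $[0,p]$. Define
\[
s_j(p)=n\PP[B(p)\le j],\qquad R(p)=\sum_{j=0}^{d-1}s_j(p),\qquad F(p)=\PP[\Bin(n-2,p)\le d-1].
\]
For real $i\in[0,dn/2]$, define $p(i)\in[0,1]$ and $p_*\in(0,1)$ by
\[
R(p(i))=dn-2i,\qquad \int_0^{p_*}\frac{dp}{F(p)}=1.
\]
We will see that a degree in $G_i$ behaves like $\min\{d,B(p(i))\}$, and that the process stops when $p(i)$ is close to $p_*$. Put
\[
V_\ell=s_\ell(p(T_\ell))\quad(V_\ell=0\text{ if }T_\ell=\infty),\qquad \mu_\ell=s_\ell(p_*).
\]

\begin{thm}\label{thm:main}
Let $2\le d\le n-2$, let $k$ be fixed, and let $0\le\ell_1<\dots<\ell_k\le d-1$. Then $(V_{\ell_1},\dots,V_{\ell_k})$ converges in distribution to $k$ independent exponential variables of mean 1 if and only if
\[
\mu_{\ell_k}\to0\qquad\text{and}\qquad
\frac{(\ell_{j+1}-\ell_j)\ln n}{\min\{\ell_j+1,\,n-\ell_j\}}\to\infty\quad\text{for all }j<k.
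\]
\end{thm}

This gives the exact range of Hofstad's theorem.

\begin{corollary}\label{cor:range}
If $d=o(\ln n)$, the conditions of Theorem \ref{thm:main} hold whenever $\ell_k\le d-2$. If $d=\Omega(\ln n)$, they fail for the levels $\lfloor d/2\rfloor,\lfloor d/2\rfloor+1$. For $d=o(\ln n)$ and $\ell\le d-2$, one may replace $V_\ell$ by
\[
\frac{(d-1)!\,(dn-2T_\ell)}{\ell!\,\lambda_\ell^{\,d-1-\ell}},
\]
where $\lambda_\ell$ is the largest root of $ne^{-\lambda}\lambda^\ell=\ell!$. In this range, the scaling \eqref{eq:hof} is valid for all levels if and only if $d=o(\sqrt{\ln n/\ln\ln n})$.
\end{corollary}

We deduce Theorem \ref{thm:main} from a formula that allows any number of levels.

\begin{thm}\label{thm:joint}
Let $2\le d\le n-2$ and $\cL\subseteq\{0,\dots,d-1\}$, and let $i_\ell\in[0,dn/2]$ for $\ell\in\cL$. Suppose that $d/\ln n\to\infty$ or $\min_\ell(dn-2i_\ell)\to\infty$. Then, with $\pi_\ell=\min\{p(i_\ell),p_*\}$,
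\[
\PP[T_\ell\le i_\ell\text{ for all }\ell\in\cL]
=\exp\big\{-n\PP[B(\pi_\ell)\le\ell\text{ for some }\ell\in\cL]\big\}+o(1).
\]
\end{thm}

For $\ln n\ll d\le n-2$ and fixed $x>0$, it follows that
\begin{equation}\label{eq:trunc}
\PP[V_\ell\ge x]=e^{-\max\{x,\mu_\ell\}}+o(1),\qquad
\PP[\text{final minimum degree}>\ell]=e^{-\mu_\ell}+o(1).
\end{equation}
The remaining case is that $d$ has order $\ln n$ and $d-\ell$ is bounded. Here the limit is discrete. Given $\rho\in(0,1)$, divide a row of $N$ cells into blocks by cutting each gap independently with probability $1-\rho$. Run the process with one vertex per block, whose degree bound is the length of the block. The \emph{capacity} of a vertex is its bound minus its current degree. Let $Y_{N,k}$ be the total capacity at the first step at which all capacities are less than $k$, or $-\infty$ if there is no such step.

\begin{thm}\label{thm:window}
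Suppose that $d/\ln n\to\alpha\in(0,\infty)$ and that $dn$ has fixed parity. Let $\rho\in(0,1)$ solve $\alpha(1/\rho-1+\ln\rho)=1$, and fix $k_0$. Then $(Y_{N,k})_{1\le k\le k_0}$ converges in distribution as $N\to\infty$ with the parity of $dn$, and $(dn-2T_{d-k})_{1\le k\le k_0}$ has the same limit.
\end{thm}

Together these results describe $T_\ell$ for all $2\le d\le n-2$ and $\ell\le d-2$. We do not treat the joint law of the variables in Theorem \ref{thm:window} with those of lower levels.

Our method gives each vertex a clock under which its degree is an exact copy of $B$, and shows that the clocks nearly agree. The comparison with independent vertices is suggested by the bins of \cite{RW23}. We use continuous time as R\'ath, Sz\H{o}ke and Warnke \cite{RSW} do in their work on the local limit. For fixed $d$, the Poisson analogues of our approximating functions are known \cite{Wor,RW23}. The Poisson approximation for extreme degrees of $G(n,p)$ is classical \cite[Chapter 3]{Bol}. Agreement of the clocks comes from an exact symmetry between unsaturated vertices, which takes the place of the self-correcting estimates of \cite{Hof}.

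Section \ref{sec:prelim} studies the approximating functions, this symmetry, and the clocks. Section \ref{sec:first} covers the period before any vertex is saturated. Section \ref{sec:second} synchronizes the clocks and proves Theorem \ref{thm:joint}. Section \ref{sec:exp} deduces Theorem \ref{thm:main} and Corollary \ref{cor:range}, and Section \ref{sec:final} proves Theorem \ref{thm:window}.

\section{Preliminaries}\label{sec:prelim}

We take $n$ large. We write $X=O_P(a)$ if $X/a$ is tight, and $X=o_P(a)$ if $X/a\to0$ in probability. Put
\[
L=\ln n,\quad c=n-1-d,\quad m=\max\{L,\min\{d,c\}\},\quad g=\sqrt{m/L},\quad h=100gL,\quad u=s_{d-1}.
\]
Note that $h\le100m$. By passing to subsequences we may assume one of
\[
\textbf{Case A: } c\ge n^\beta\text{ for a constant }\beta\in(0,1),\qquad \textbf{Case B: } c=n^{o(1)}.
\]
We may also assume that $d=O(L)$ or $d\gg L$. In Case A these mean $g=O(1)$ and $g\to\infty$, respectively. Implicit constants may depend on $\beta$.

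Let each pair of vertices ring at an independent exponential time of mean 1, and add it then if both ends are \emph{unsaturated}, that is, have degree less than $d$. This generates the $d$-process. W.h.p.\ all pairs ring by time $t_1=3L$. At time $t$ we put $q=e^{-t}$ and use the following notation.
\begin{itemize}
\item $\Gamma(t)$ is the graph of all pairs that have rung, and $i(t)$ is the number of edges added.
\item $\cU$ is the set of unsaturated vertices, $U=|\cU|$, and $\cW$ is the set of vertices of degree at most $d-2$.
\item A pair is \emph{available} if it is a non-edge inside $\cU$. There are $Z$ such pairs, and $Z'$ of them lie inside $\cW$.
\item $x_v=n-1-\deg v$, and $a_v$ is the number of available pairs at $v$. The minimum and maximum of $a_v$ over $\cU$ are $a_-$ and $a_+$ (both 0 if $U=0$).
\end{itemize}

\subsection{Approximating functions}

Direct calculation gives
\begin{gather}
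-\frac{s_j'}{s_j}=\frac{n-1-j}{1-p}\cdot\frac{\PP[B(p)=j]}{\PP[B(p)\le j]},\qquad
\frac{\PP[B(p)=j]}{\PP[B(p)=j-1]}=1+\frac{np-j}{j(1-p)},\label{eq:ratio}\\
R'=-n(n-1)F,\qquad nF=u-\frac{p\,u'}{n-1}.\label{eq:deriv}
\end{gather}
Let $p_0=\max\{0,(d-h)/(n-1)\}$, $q_0=1-p_0=e^{-t_0}$, and $\Psi(p)=\int_{p_0}^p dx/F(x)$. By Bernstein's inequality,
\begin{equation}\label{eq:bern}
\PP\big[|B(p_0)-(n-1)p_0|>h/2\big]=O(n^{-10}).
\end{equation}
Hence $F=1-O(n^{-10})$ on $[0,p_0]$, so $p_*>p_0$ and $\Psi(p_*)=q_0+O(n^{-10})$.

\begin{lem}\label{lem:A}
In Case A, define $p_1$ by $u(p_1)=n^{1-\beta/4}$, and let $p_2=(d+h)/(n-1)$.
\begin{enumerate}
\item On $[p_0,p_2]$ we have $n(1-p)=c+O(h)\sim c$, $-u'/u=O(n/g)$ and $nF\sim u$. Also $u(p_2)=O(n^{-9})$.
\item On $[p_1,p_2]$ we have $-u'/u=\Theta(n/g)$, and $s_{j-1}\le(1-\Omega(1/g))s_j$ for all $j<d$.
\item $u(p_*)=\Theta(g/q_0)$, and both $p_*-p_1$ and $p_2-p_*$ are $\gg g/n$.
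\end{enumerate}
\end{lem}

\begin{proof}
We have $h\le100\sqrt{cL}$, and the bound on $u(p_2)$ is Bernstein's inequality. If $g\ge2$ and $d-g\le j<d$, then $j(1-p)=\Omega(m)$, so the second ratio in \eqref{eq:ratio} is at most $1+O(1/g)$. Thus $\PP[B(p)\le d-1]=\Omega(g)\PP[B(p)=d-1]$, which is also trivially true if $g<2$. Part 1 follows from \eqref{eq:ratio}, \eqref{eq:deriv} and $p_2=o(g)$.

The function $u/n$ is the tail of a log-concave beta density, so $\ln u$ is concave. It falls by $\Omega(L)$ on $[p_0,p_1]$, an interval of length $O(gL/n)$. Hence $-u'/u=\Omega(n/g)$ after $p_1$. By \eqref{eq:ratio} this gives the bound on $s_{j-1}/s_j$ for $j=d-1$. That ratio increases with $j$, because the binomial distribution is log-concave.

Finally, $\Psi(p_1)$ and $g/u(p_1)$ are $O(hn^{\beta/4-1})=o(q_0)$. On $[p_1,p_2]$, parts 1 and 2 give $\Psi(p)-\Psi(p_1)=\Theta(g)(1/u(p)-1/u(p_1))$. So $u(p_*)=\Theta(g/q_0)$ and $u(p_2)\ll u(p_*)\ll u(p_1)$, which proves part 3.
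\end{proof}

In particular, if $d=O(L)$ then $R=\Theta(u)$ on $[p_1,p_2]$ and $R(p_*)=\Theta(1)$.

\begin{lem}\label{lem:B}
In Case B, for $p_0\le p\le p_*+1/(100mn)$ we have $1/3\le n(1-p)=O(m)$, $F(p)=n^{-o(1)}$ and $u(p)=n^{1-o(1)}$.
\end{lem}

\begin{proof}
Since $F=\PP[\Bin(n-2,1-p)\ge c]$, we have $F\le n(1-p)$ and $-F'/F\le c/(1-p)$. Also
\[
\int_0^{p_*}(1/F-1)\,dp=1-p_*=O(m/n).
\]
If $y=n(1-p_*)<1$, this identity gives $\ln(1/y)-1+y\le y$. So $y\ge1/e$ in any case. Consequently $F$ varies by a bounded factor within $1/(100mn)$ of $p_*$, and the identity gives $1/F=O(m^2)$ there. With $X=n-1-B(p)$, we have $(n-1)(1-p)F=\EE[X;X>c]\le(c+1+n(1-p))u/n$, which bounds $u$ below.
\end{proof}

The next lemma says how much error in $p$ can be tolerated. Fix $\eps\in(0,1)$, and define the error function
\[
E(p)=n^{-2/3}\min\{\sqrt z,\sqrt n\,z\}+\frac{\eps}{gL}\min\{z,m/n\},\qquad z=z(p)=\min\{p,1-p\}.
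\]
Given points $\pi_\ell$ ($\ell\in\cL$), let $A$ be the set of paths with $B(\pi_\ell)\le\ell$ for some $\ell\in\cL$. Define $A^\pm$ in the same way with $\pi_\ell\pm E(\pi_\ell)$. Thus $A^+\subseteq A\subseteq A^-$.

\begin{lem}\label{lem:pert}
$\PP[B\in A^-]\le e^{O(\eps)}\PP[B\in A^+]+O(n^{-2})$, with absolute constants.
\end{lem}

\begin{proof}
The process $B(p\pm E(p))$ counts $n-1$ independent points with density $1\pm E'$. We have $|E'|\le2\eps/L$ and $n\int_0^1(E')^2=O(\eps^2/L)$. Under the law with the plus sign, the likelihood ratio is a product of $n-1$ independent factors $(1-E')/(1+E')$ of mean 1. For $k=L/\eps$, its $k$-norm is therefore at most $\exp\{O(nk\int(E')^2)\}=e^{O(\eps)}$. H\"older's inequality gives $\PP[B\in A^-]\le e^{O(\eps)}\PP[B\in A^+]^{1-\eps/L}$. Now distinguish whether or not $\PP[B\in A^+]\ge n^{-2}$.
\end{proof}

\subsection{Symmetry between unsaturated vertices}

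The process \emph{freed on} a vertex set $K$ uses the same ringing times but puts no degree bound on $K$. It agrees with the $d$-process up to time $t$ if, in either process, all of $K$ has degree less than $d$ at time $t$. In the freed process, the degrees outside $K$ do not depend on the ringing times inside $K$. They are also unchanged if, for any $w\notin K$, we permute the times of the pairs $vw$ with $v\in K$.

\begin{lem}\label{lem:spread}
For each $t$ there is a random variable $\xi=\xi(t)$, with $\EE\xi^4$ bounded by an absolute constant, such that $a_+-a_-\le\xi\sqrt{a_+\ln(2U)}$ whenever $U\ge1$.
\end{lem}

\begin{proof}
Free the process on $\{v,v'\}$. Condition on all ringing times, except that for each other vertex $w$ we reveal only the unordered pair of times of $vw$ and $v'w$. At time $t$, this determines $\deg v+\deg v'$, the set $\cU'$ of other unsaturated vertices, and the set $Q$ of other vertices adjacent to exactly one of $v,v'$. Give $w\in Q$ the sign $+1$ if it is adjacent to $v$, and $-1$ otherwise. These signs are independent and uniform.

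Let $Y$ and $S$ be the sums of the signs over $Q$ and over $Q\cap\cU'$, and let $k=|Q\cap\cU'|$. The event $v,v'\in\cU$ has the form $|Y|\le y_0$. On this event $\cU=\cU'\cup\{v,v'\}$, $a_{v'}-a_v=S$ and $k\le2a_+$. We may assume $k\ge1$. Hoeffding's bound for sampling without replacement \cite{Hoe} gives
\[
\EE[e^{\theta S}\mid Y]\le\exp\{\theta kY/|Q|+\theta^2k/2\}.
\]
As $Y$ is symmetric and $\cosh$ increases on $[0,\infty)$,
\[
\EE\big[e^{\theta S}\bigm| |Y|\le y_0\big]\le e^{\theta^2k/2}\,\EE\cosh(\theta kY/|Q|)\le e^{\theta^2k}.
\]
Markov's inequality and a union bound over pairs give $\PP[a_+-a_->x\sqrt{2a_+}\mid\cU]\le U^2e^{-x^2/4}$, and the lemma follows.
\end{proof}

The next proof uses a variance computation familiar from pseudolikelihood estimation; compare \cite{Cha}.

\begin{lem}\label{lem:density}
Let $D=qZ+(1-q)Z'-q\binom U2$. Then
\[
\EE[D^2\mid\cU]\le q\tbinom U2+2q(U-1)\EE[Z\mid\cU]\le qU^3.
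\]
\end{lem}

\begin{proof}
Condition on $\cU=K$ and on the times of all pairs not inside $K$. For a pair $e\subseteq K$, let $X_e$ indicate that $e$ is a non-edge. Freeing the process on $K$ shows that the $X_e$ are independent Bernoulli($q$) variables, conditioned on all degrees in $K$ being less than $d$.

Let $f_e$ indicate that both values of $X_e$ are allowed, given the other variables. Then $f_e=1$ exactly for the edges in $K$ and the non-edges in $\cW$, so $D=\sum_ef_e(X_e-q)$. If $e=vw$ and $f_e=1$, changing $X_e$ from 0 to 1 increases $D$ by at most $1+a_v+a_w$, whichever of the two configurations is used to compute $a_v$ and $a_w$. Conditioning on the other variables gives $\EE[f_e(X_e-q)D]\le q\,\EE[1+a_v+a_w]$. Now sum over $e$.
\end{proof}

\subsection{Clocks}\label{sec:clocks}

Consider counting processes $N_v(t)\le n-1$, one per vertex, adapted to a filtration $(\cF_t)_{t\ge t_{in}}$, with $N_v(t_{in})$ distributed as $B(1-e^{-t_{in}})$. Suppose that at most two of them jump at once, that $N_v$ jumps at rate $r_v\le n-1-N_v$, and that $N_v,N_w$ jump together at rate $r_{vw}$. At some bounded stopping time we \emph{release} them: from then on they jump independently at rates $n-1-N_v$. Define the \emph{clock} of $v$ by
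\[
P_v(t_{in})=1-e^{-t_{in}},\qquad P_v'=(1-P_v)\frac{r_v}{n-1-N_v}\qquad(\text{with }0/0=1).
\]
By the time change theorem for counting processes (see \cite{Bre}), $N_v(t)=B_v(P_v(t))$, where $B_v$ jumps at rate $(n-1-B_v)/(1-p)$ in the time-changed filtration. So each $B_v$ has the law of $B$ on $[1-e^{-t_{in}},1]$, and is Markov in that filtration. The $B_v$ need not be independent.

Let $f$ be a function of finitely many values of a path. The martingale $M_v(t)=\EE[f(B_v)\mid\cF_t]$ depends only on $P_v(t)$ and on $B_v$ up to that point. By the backward equation for $B$, we have $dM_v=\Delta_v(dN_v-r_v\,dt)$ with $\Delta_v$ predictable. Since $(\Delta_v+\Delta_w)^2\le2\Delta_v^2+2\Delta_w^2$, comparing quadratic variations gives
\begin{equation}\label{eq:var0}
\Var\sum_vf(B_v)\le\Var\sum_vM_v(t_{in})+2\sum_v\EE\big(f(B_v)-M_v(t_{in})\big)^2.
\end{equation}
When $\cF_{t_{in}}$ is trivial, this reads
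\begin{equation}\label{eq:var}
\Var\sum_vf(B_v)\le2n\Var f(B).
\end{equation}

\begin{lem}\label{lem:prod}
Let $f$ be nonincreasing, with values in $[0,1]$ and $n\EE f(B)=O(1)$. Let $\kappa\to0$. Call a time \emph{exceptional} if $\Delta_v\ne0$ and $r_{vw}>\kappa r_v$ for some $v\ne w$. If the integral of $\max_{v,w}r_{vw}$ over the exceptional times is $o_P(1)$, then
\[
\EE\Big[\prod_v(1-f(B_v))\Bigm|\cF_{t_{in}}\Big]=\prod_v(1-M_v(t_{in}))+o_P(1).
\]
\end{lem}

\begin{proof}
By monotonicity, $-M_v\le\Delta_v\le0$. So $\prod_v(1-M_v)$ is a submartingale in $[0,1]$, with compensator
\[
C(t)=\int_{t_{in}}^t\sum_{v<w}r_{vw}\Delta_v\Delta_w\prod_{x\ne v,w}(1-M_x).
\]
We have $\EE C(\infty)^2=2\EE\int(C(\infty)-C)\,dC\le2$, so it suffices to show $C(\infty)=o_P(1)$.

With $\Sigma=\sum_vM_v$, the product in the integrand is at most $e^{2-\Sigma}$. Thus the integrand is at most $2\max r_{vw}$, and exceptional times contribute $o_P(1)$. Fix $\eta>0$, and call $v$ \emph{small} if $M_v\le\eta$. At most $\Sigma/\eta$ vertices are not small. For two such vertices use $2\Delta_v\Delta_w\le\Delta_v^2+\Delta_w^2$. If $v$ is small, use $\Delta_v\Delta_w\le\eta^{-1/2}\Delta_v^2+\eta^{1/2}\Delta_w^2$. At non-exceptional times the integrand is then at most
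\[
(3\kappa/\eta+\eta^{1/2})\sum_vr_v\Delta_v^2+\eta^{-1/2}\sum_{v\text{ small}}r_v\Delta_v^2.
\]
Now $\EE\int r_v\Delta_v^2\le\EE f(B)$. Let $\varphi(x)$ equal $x^2$ for $x\le\eta$ and $2\eta x-\eta^2$ for $x\ge\eta$. Since $\varphi$ is convex and $\Delta_v\le0$, the compensator of $\varphi(M_v)$ is at least $\int r_v\Delta_v^2\mathbf 1_{v\text{ small}}$. This integral therefore has mean at most $\EE\varphi(f(B))\le2\eta\EE f(B)$. So non-exceptional times contribute $O(\kappa/\eta+\eta^{1/2})$ in expectation, and $\eta$ is arbitrary.
\end{proof}

\section{First phase}\label{sec:first}

For $t\le t_0$ put $P(t)=1-e^{-t}$, and let $B_v^\Gamma(P(t))$ be the degree of $v$ in $\Gamma(t)$. Let $\cG$ be the event that all degrees of $\Gamma(t_0)$ are within $h/2$ of $(n-1)p_0$. By \eqref{eq:bern}, $\cG$ holds w.h.p. On $\cG$, no vertex is saturated at time $t_0$, the $d$-process equals $\Gamma$ until then, and $L\le x_v(t_0)\le c+2h$ for all $v$.

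\begin{thm}\label{thm:first}
\begin{enumerate}
\item W.h.p., $p(i(t))=P(t)+O\big(L^{0.6}n^{-1}\sqrt{z(P(t))+1/n}\big)$ for all $t\le t_0$.
\item If $f$ depends on finitely many values of a path on $[0,p_0]$, then \eqref{eq:var} holds for the $B_v^\Gamma$. If moreover $f$ is as in Lemma \ref{lem:prod}, then $\EE\prod_v(1-f(B_v^\Gamma))=e^{-n\EE f(B)}+o(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $p_0>0$. Bernstein's inequality on a grid of spacing $n^{-2}$, together with monotonicity, shows that w.h.p.\ $|i(t)-\binom n2P|\le nL^{0.6}\sqrt{z(P)+1/n}$ for all $t\le t_0$. By \eqref{eq:deriv}, $R(P)=dn-n(n-1)P+o(1)$, and $|R'|=\Omega(n^2)$ on $[0,p_0+h/(2n)]$. This gives part 1.

For part 2, apply Section \ref{sec:clocks} to the degrees of $\Gamma$, released at $t_0$. On $\cG$, no time is exceptional for $\kappa=1/L$.
\end{proof}

\section{Second phase}\label{sec:second}

If $d\gg L$, put $\bar\pi=p_*$. If $d=O(L)$, let $\bar\pi$ be any point of $[p_1,p_*)$ with $R(\bar\pi)\to\infty$.

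\begin{thm}\label{thm:second}
There are processes $B_v$, coupled with the $d$-process and each distributed as $B$, with the following properties for every fixed $\eps$.
\begin{enumerate}
\item W.h.p., for all $v$ and all real $i$ such that $\pi=\min\{p(i),p_*\}$ lies in $[L/(2n),\bar\pi]$,
\[
\min\{d,B_v(\pi-E(\pi))\}\le\deg_{G_{\lfloor i\rfloor}}v\le B_v(\pi+E(\pi)).
\]
\item Let all $\pi_\ell$ lie in $[L/(2n),\bar\pi]$. If $n\PP[B\in A^+]\to\infty$, then w.h.p.\ some $B_v$ lies in $A^+$. If $n\PP[B\in A^-]=O(1)$, then $\PP[\text{no }B_v\in A^-]=e^{-n\PP[B\in A^-]}+o(1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:joint} from Theorem \ref{thm:second}]
At $p=L/(2n)$ we have $nF\ge s_0\sim\sqrt n$, so $p_*>L/(2n)$. If some $p(i_\ell)<L/(2n)$, increase $i_\ell$ until equality holds. This increases the left side of the claimed formula and leaves the right side $o(1)$. So we may assume that all $\pi_\ell$ lie in $[L/(2n),\bar\pi]$, for a suitable $\bar\pi$.

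By part 1, outside an event of probability $o(1)$,
\[
\{\text{no }B_v\in A^-\}\subseteq\{T_\ell\le i_\ell\text{ for all }\ell\in\cL\}\subseteq\{\text{no }B_v\in A^+\}.
\]
If $n\PP[B\in A]\to\infty$, the last event has probability $o(1)$ by Lemma \ref{lem:pert} and part 2. If $n\PP[B\in A]=O(1)$, the probabilities of the outer events differ by at most $n\PP[B\in A^-\setminus A^+]=O(\eps)+o(1)$. Apply part 2 and let $\eps\to0$.
\end{proof}

In each of Cases A and B we will construct the $B_v$, their clocks $P_v$, and a continuous nondecreasing extension of $P$ to $[0,t_1]$. On $\cG$ we will have $P_v=P$ up to time $t_0$. Let $\zeta(t)$ be the supremum of $|P_v(t')-P(t')|$ over $t'\le t$ and $v\in\cU(t')$. Then, on $\cG$,
\begin{equation}\label{eq:sand}
\min\{d,B_v(P-\zeta)\}\le\deg v\le B_v(P+\zeta)\qquad\text{for all }v\text{ and }t\le t_1.
\end{equation}
For a saturated vertex, this follows by considering its saturation time. For $t\ge t_0$, we may replace $P-\zeta$ by $\max\{p_0,P-\zeta\}$.

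Put $\omega=g/n$ in Case A and $\omega=n^{-7/6}$ in Case B. Let $t^*$ be the first time at which $P=\bar\pi+\omega$, or $t_1$ if there is none.

\begin{lem}\label{lem:key}
We have $\zeta(t^*)=o_P(\omega)$, and $p(i(t))=P(t)+o_P(\omega)$ uniformly on $[t_0,t^*]$. If $d=O(L)$, then $t^*=o_P(1)$. If $d\gg L$, then $P(t^*)=p_*+o_P(\omega)$, and so w.h.p.\ $t^*=t_1$.
\end{lem}

\begin{proof}[Proof of part 1 of Theorem \ref{thm:second} from Lemma \ref{lem:key}]
By Lemmas \ref{lem:A} and \ref{lem:B}, $z(\pi)\ge1/(3n)$. Hence $E(\pi)=\Omega(n^{-2/3}\sqrt{z(\pi)})=\Omega(n^{-7/6})$. In Case A, if $\pi\ge p_0-\omega$, then $n\pi\ge\max\{L/2,d-2h\}=\Omega(m)$ and $n(1-\pi)=\Omega(m)$. So in both cases $E(\pi)=\Omega(\eps\omega)$ when $\pi\ge p_0-\omega$.

Suppose step $\lfloor i\rfloor+1$ is made at a time $t\le t^*$. By continuity of $P$, Theorem \ref{thm:first} or Lemma \ref{lem:key} compares both $p(\lfloor i\rfloor)$ and $p(\lfloor i\rfloor+1)$ with $P(t)$. It follows that $|\pi-P(t)|+\zeta(t)=o_P(E(\pi))$ uniformly, and we apply \eqref{eq:sand} just before $t$.

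Otherwise $i\ge i(t^*)$, so $p(i)\ge P(t^*)-o_P(\omega)$. If $d=O(L)$, this contradicts $\pi\le\bar\pi$ w.h.p. If $d\gg L$, then w.h.p.\ $G_{\lfloor i\rfloor}$ is the final graph and $\pi=P(t_1)+o_P(\omega)$, so we apply \eqref{eq:sand} at $t_1$.
\end{proof}

It remains to prove Lemma \ref{lem:key} and part 2 of Theorem \ref{thm:second}.

\subsection{Case A}

Apply Section \ref{sec:clocks} to the degrees of the $d$-process in its natural filtration, with $t_{in}=0$ and release at $t_1$. Before $t_1$, $r_v=a_v$ and $r_{vw}$ indicates that $vw$ is available. Let $\hat s_j(p)=|\{v:B_v(p)\le j\}|$, $\hat u=\hat s_{d-1}$ and $\hat R=\sum_{j<d}\hat s_j$. By \eqref{eq:sand},
\begin{equation}\label{eq:sand2}
\hat u(P+\zeta)\le U\le\hat u(P-\zeta),\qquad \hat R(P+\zeta)\le dn-2i(t)\le\hat R(P-\zeta),
\end{equation}
and $|\cW|\ge\hat s_{d-2}(P+\zeta)$.

\begin{lem}\label{lem:conc}
Suppose $u(\bar p)\to\infty$. Uniformly on $[p_0,\bar p]$ we have $\hat u=(1+o_P(1))u$ and $\hat R=R+o_P(gu)$. If $g\to\infty$, then also $\hat s_{d-2}=(1+o_P(1))u$.
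\end{lem}

\begin{proof}
By \eqref{eq:var}, $\Var\hat s_j\le2s_j$. On $[p_0,p_1]$ we have $\Var\hat R=O(nm)$ and $u\ge n^{3/4}$. After $p_1$, Lemma \ref{lem:A} gives $\Var\hat R\le(\sum_{j<d}\sqrt{2s_j})^2=O(g^2u)$.

Take a grid of spacing $\eta g/n$, with $\eta$ fixed. It has $O(L)$ points, and by Lemma \ref{lem:A} the sum of $1/u$ over them is $o(1)$. Chebyshev's inequality gives the estimates at all grid points; here $s_{d-2}\sim u$ if $g\to\infty$. Between grid points, monotonicity costs $O(\eta u)$ for the counts and $O(\eta gu)$ for $\hat R$. Let $\eta\to0$.
\end{proof}

\paragraph{Agreement of the clocks.} We work on the event that $\cG$ holds and $\hat u(p_2)=0$, which has probability $1-o(1)$. On it, $P_v\le p_2$ up to time $t_1$. For $t\ge t_0$, both $n(1-P_v)$ and $x_v$ are $c+O(h)$. Hence
\[
\int_{t_0}^ta_v=n(P_v(t)-p_0)+O(h^2/c)=O(h),
\]
and $h^2/c=o(g)$. Define
\[
P(t)=p_0+\frac1n\int_{t_0}^ta_-,\qquad \Lambda(t)=\int_{t_0}^t(a_+-a_-).
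\]
Then $n\zeta\le\Lambda+o(g)$. Considering a vertex that stays unsaturated longest gives $\int_{t_0}^{t_1}a_-=O(h)$.

Suppose first that $g\ge L^4$. Lemma \ref{lem:spread} gives $a_+-a_-\le\xi\sqrt{2La_-}+2L\xi^2$, and $\int_{t_0}^{t_1}\xi^2=O_P(L)$. By Cauchy--Schwarz, $\Lambda(t_1)=O_P(L\sqrt h+L^2)=o_P(g)$.

Now let $g<L^4$, so that $d<L^9$ and $t_0=o(1)$. Put $I=\int_{t_0}^1U^{4/5}dt$. Since $a_+-a_-=O(\xi U^{3/5})$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Lambda(t)=O_P(t^{1/4})\,I^{3/4}\qquad\text{for deterministic }t\le1.
\end{equation}
For $t\le1$, the inequality $Z\ge q\binom U2+D$ and Lemmas \ref{lem:spread} and \ref{lem:density} give $a_-\ge U/3-\xi'U^{3/5}$, where $\EE(\xi')^2=O(1)$. When $U\ge1$, it follows that $U^{4/5}\le6a_-U^{-1/5}+9(\xi')^2$.

Let $\sigma\le p_2$ be the first zero of $\hat u$. By \eqref{eq:sand2}, $U\ge1$ implies $P<\sigma+\zeta(1)$, and $U\ge\hat u(P+\zeta(1))$. As $a_-\,dt=n\,dP$, we obtain
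\[
I\le12n\zeta(1)+6n\int_{p_0}^{\sigma}\hat u^{-1/5}dp+O_P(1).
\]
Markov's and Chebyshev's inequalities give $\EE[\hat u^{-1/5};\hat u\ge1]=O(\min\{u,u^{-1/5}\})$. By Lemma \ref{lem:A}, this has integral $O(g/n)$ over $[p_0,p_2]$. With \eqref{eq:holder} we get $I\le O_P(1)I^{3/4}+O_P(g)$, and so $I=O_P(g)$. Since $U$ is nonincreasing, for deterministic $t\in[2t_0,1]$ with $t>0$,
\begin{equation}\label{eq:small}
n\zeta(t)\le\Lambda(t)+o(g)=O_P(t^{1/4}g^{3/4})+o(g),\qquad U(t)=O_P\big((g/t)^{5/4}\big).
\end{equation}
If $g\to\infty$, the $O_P(g^{5/2})$ pairs available at time 1 have w.h.p.\ all rung by time $1+3\ln g$. Times after 1 therefore add $O_P(g^{3/4}\ln g)$ to $\Lambda$. We conclude that $\zeta(t_1)=o_P(\omega)$ whenever $g\to\infty$.

\paragraph{The range $d=O(L)$.} Let $\bar p=\bar\pi+2\omega$, so that $u(\bar p)\to\infty$. Choose $t\to0$ with $t\ge2t_0$ and $t^{-5/4}=o(u(\bar p))$. By \eqref{eq:small}, $\zeta(t)=o_P(\omega)$, and w.h.p.\ $U(t)<\hat u(\bar p)$. Then \eqref{eq:sand2} gives $P(t)+\zeta(t)>\bar p$, so w.h.p.\ $t^*\le t$. The estimate of $p(i(t))$ follows from \eqref{eq:sand2}, Lemma \ref{lem:conc} and $R'\sim-nu$. This proves Lemma \ref{lem:key}.

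For part 2 of Theorem \ref{thm:second}, the first assertion follows from \eqref{eq:var} and Chebyshev's inequality, as it does throughout Case A. For the second take $f=\mathbf 1_{A^-}$. After $t^*$, w.h.p.\ every unsaturated vertex has $P_v>\bar\pi$, and so $\Delta_v=0$. The exceptional times thus have measure $o_P(1)$, and Lemma \ref{lem:prod} applies.

\paragraph{The range $d\gg L$.} Again let $\bar p=\bar\pi+2\omega$. Then $u(\bar p)=\Theta(g/q_0)\to\infty$, and the estimate of $p(i(t))$ follows as before. Moreover, uniformly on $[t_0,t^*]$, both $U$ and $|\cW|$ are $(1+o_P(1))u(P)$, and $u(P)=\Omega(g/q_0)$.

We have $Z-q\binom U2=D+(1-q)(Z-Z')$, where $0\le Z-Z'\le(U-|\cW|)a_+$. Since $a_-\le2Z/U\le a_+$, it follows that
\[
|a_--qU|\le3(a_+-a_-)+2a_-\frac{U-|\cW|}{U}+q+\frac{2|D|}{U}.
\]
Divide by $U$ and integrate over $[t_0,t^*]$. The four terms contribute $o_P(q_0)$, $o_P(1)\int a_-/U$, $O_P(q_0/g)$ and $O_P(q_0/\sqrt g)$. The first uses $\Lambda(t_1)=o_P(g)$, and the last uses Lemma \ref{lem:density}. Since $\int q\le q_0$, we get
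\begin{equation}\label{eq:L1}
\int_{t_0}^{t^*}|a_-/U-q|\,dt=o_P(q_0).
\end{equation}
As $nF\sim u$, it follows that, uniformly on $[t_0,t^*]$,
\begin{equation}\label{eq:ode}
\Psi(P(t))=\int_{t_0}^t\frac{a_-}{nF(P)}=q_0-e^{-t}+o_P(q_0).
\end{equation}
Within $\omega$ of $p_*$ we have $\Psi'=\Theta(q_0/\omega)$. So \eqref{eq:ode} shows first that w.h.p.\ $t^*=t_1$, and then that $P(t_1)=p_*+o_P(\omega)$. This proves Lemma \ref{lem:key}.

Finally take $f=\mathbf 1_{A^-}$ and $\kappa=g^{-1/2}$. On $\cG$ no time before $t_0$ is exceptional, because $a_v\ge c$ then. The function $f$ depends only on the path up to $p_*-E(p_*)$. Hence, w.h.p., every later exceptional time has $a_-<\sqrt g$ and $P\le p_*-\Omega(\eps\omega)$. At such a time $a_-/U=o(q_0)$, while $q=\Omega(\eps q_0)$ by \eqref{eq:ode}. By \eqref{eq:L1} these times have measure $o_P(1)$, and Lemma \ref{lem:prod} completes Case A.

\subsection{Case B}

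Here $m=n^{o(1)}$, and the $a_v$ may be too small to be concentrated. We therefore reveal less. For $t\ge t_0$, let $\cF_t$ be generated by the degree sequence of $\Gamma(t_0)$ and, on $\cG$, by the edges added during $(t_0,t]$ and their times. Apply Section \ref{sec:clocks} with $t_{in}=t_0$, starting from the degrees of $\Gamma(t_0)$. On $\cG$ we follow the $d$-process and release at $t_1$; off $\cG$ we release at once.

Put $B_v=B_v^\Gamma$ on $[0,p_0]$. Given $\Gamma(t_0)$ and everything after $t_0$, the edges of $\Gamma(t_0)$ arrive at independent uniform points of $[0,p_0]$. So the whole path $B_v$ has the law of $B$. By \eqref{eq:var0} and Theorem \ref{thm:first}, inequality \eqref{eq:var} holds if $f$ depends only on $[0,p_0]$ or only on $[p_0,1]$.

\paragraph{The rates.} We work on $\cG$, where all $x_v=O(m)$. Let $H$ be the complement of the current graph, and let $t_v$ be the saturation time of $v$. Given the graph at time $t_0$, a feasible history has density $\exp\{-\int_{t_0}^tZ\}$. Thus, given $\cF_t$, the graph $H$ ranges over graphs with degrees $x_v$ that avoid the revealed edges, with weight
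\[
\prod_{vw\in H}e^{-\min\{t,t_v,t_w\}}.
\]
Call $v,v'\in\cU$ \emph{far} if they are at distance at least 3 in the complement of $\Gamma(t_0)$. Each $v$ is far from all but $O(m^2)$ vertices of $\cU$. If $v,v'$ are far, we may redistribute their $H$-neighbors between them in any way that keeps the degrees. This preserves the weight and keeps them far. So, for every $\cF_t$-measurable set $S$,
\[
\EE\big[|N_H(v)\cap S|/x_v;\text{ far}\bigm|\cF_t\big]=\EE\big[|N_H(v')\cap S|/x_{v'};\text{ far}\bigm|\cF_t\big].
\]
Let $\theta_S$ be the average of $\EE[|N_H(v')\cap S|/x_{v'}\mid\cF_t]$ over $v'\in\cU$. Averaging the identity gives
\begin{equation}\label{eq:theta}
\EE\big[|N_H(v)\cap S|\bigm|\cF_t\big]=x_v\big(\theta_S+O(m^2/U)\big)\qquad(v\in\cU).
\end{equation}
Rates in this filtration are conditional expectations of the original rates. Taking $S=\cU$ and $S=\{w\}$, and using $\theta_{\{w\}}=O(m/U)$, we find
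\begin{equation}\label{eq:rates}
r_v/x_v=\theta_{\cU}+O(m^2/U),\qquad r_{vw}=O(m^3/U)\qquad(v\in\cU).
\end{equation}

\paragraph{Proof of Lemma \ref{lem:key}.} Extend $P$ by $P'=(1-P)\theta_{\cU}$, with $\theta_{\cU}=0$ if $U=0$. As long as $U\ge n^{0.9}$, \eqref{eq:rates} shows that $\ln(1-P_v)$ and $\ln(1-P)$ differ by at most $n^{-0.9+o(1)}$ for $v\in\cU$. Hence $\zeta\le n^{-1.9+o(1)}$ during this period.

Let $x(S)=\sum_{v\in S}x_v$. Each of $U$, $dn-2i(t)$, $x(\cU)$ and $x(\cW)$ has the form $\sum_v\phi(\deg v)$, where $\phi$ is nonincreasing and vanishes from $d$ on. For $p\ge p_0$, the sum $\sum_v\phi(B_v(p))$ has variance $O(nm^2)$, and its mean has derivative $O(n^2m)$. Chebyshev's inequality on a grid of spacing $n^{-1.2}$ shows that w.h.p.\ the sum is within $n^{0.8+o(1)}$ of its mean on all of $[p_0,1]$. Computing the means and using \eqref{eq:sand}, we get
\[
U\approx u(P),\quad dn-2i(t)\approx R(P),\quad x(\cU)\approx n^2(1-P)F(P),\quad x(\cW)\approx n(1-P)u(P),
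\]
with additive errors at most $n^{0.8+o(1)}$, up to and including the first time that $U<n^{0.9}$. By Lemma \ref{lem:B}, that time cannot be in $[t_0,t^*]$. Since $|R'|=n^{2-o(1)}$ in the range of that lemma, the first two assertions of Lemma \ref{lem:key} follow.

Summing \eqref{eq:theta} and counting pairs in two ways gives
\[
2\EE[Z'\mid\cF_t]=x(\cW)\theta_{\cW}+O(m^3),\qquad x(\cU)\theta_{\cW}=x(\cW)\theta_{\cU}+O(m^3).
\]
Since $q\le n^{-1+o(1)}$ and $\EE[Z;\cG]=O(nm)$, Lemma \ref{lem:density} gives $\EE[|2Z'-qU^2|;\cG]\le n^{1/2+o(1)}$. Therefore $\theta_{\cU}x(\cW)^2/x(\cU)$ equals $qU^2$ up to an error of mean at most $n^{1/2+o(1)}$ on $\cG$. On $[t_0,t^*]$, the estimates above give w.h.p.
\[
\frac{x(\cW)^2}{x(\cU)U^2}=\big(1+O(n^{-0.2+o(1)})\big)\frac{1-P}{F(P)}.
\]
Dividing by $U^2$ and integrating, we obtain $\Psi(P(t^*))=q_0-e^{-t^*}+O_P(n^{-1.2+o(1)})$. As $\Psi'\ge1$, this shows that w.h.p.\ $t^*=t_1$, and that $P(t_1)=p_*+o_P(\omega)$.

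\paragraph{Proof of part 2 of Theorem \ref{thm:second}.} Split the conditions defining $A^+$ into those at points up to $p_0$ and those after $p_0$. Chebyshev's inequality for the likelier of the two resulting events gives the first assertion.

Split $A^-=A_1\cup A_2$ in the same way. Let $\mathcal E_j$ be the event that no $B_v$ is in $A_j$. Put $k_v=B_v(p_0)$ and $f_j(k)=\PP[B\in A_j\mid B(p_0)=k]$; both $f_j$ are nonincreasing. Given $\Gamma(t_0)$, the events $B_v\notin A_1$ are decreasing in independent ringing times. By Harris's inequality,
\[
\PP[\mathcal E_1\mid\Gamma(t_0)]\ge\prod_v(1-f_1(k_v)).
\]
By Theorem \ref{thm:first}, both sides have mean $e^{-n\PP[B\in A_1]}+o(1)$, so they differ by $o_P(1)$.

By \eqref{eq:rates}, $\int\max r_{vw}\,dt=o_P(1)$. Lemma \ref{lem:prod} thus gives $\PP[\mathcal E_2\mid\cF_{t_0}]=\prod_v(1-f_2(k_v))+o_P(1)$. The events $\mathcal E_1,\mathcal E_2$ are independent given $\Gamma(t_0)$, so
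\[
\PP[\mathcal E_1\cap\mathcal E_2]=\EE\prod_v(1-f_1(k_v))(1-f_2(k_v))+o(1).
\]
By the Markov property, $1-(1-f_1(k))(1-f_2(k))=\PP[B\in A^-\mid B(p_0)=k]$. One more application of Theorem \ref{thm:first} completes the proof of Theorem \ref{thm:second}. \qed

\section{Exponential limits}\label{sec:exp}

By Theorem \ref{thm:joint}, independence is a question about one copy of $B$. The following criterion is analogous to that of H\"usler and Reiss \cite{HR} for Gaussian maxima.

\begin{lem}\label{lem:indep}
Let $0\le\ell<\ell'\le n-3$, fix $x>0$, and let $s_\ell(\pi)=s_{\ell'}(\pi')=x$. Put $k=\ell'-\ell$, $b=n-1-\ell$ and $M=\min\{\ell+1,b\}$. Then $n\PP[B(\pi)\le\ell,\ B(\pi')\le\ell']\to0$ if and only if $kL/M\to\infty$.
\end{lem}

\begin{proof}
Change variables by $p=1-e^{-y}$, and let $y,y'$ correspond to $\pi,\pi'$. In the new scale, $B$ first exceeds $\ell$ at a time $\tau$ that is a sum of independent exponentials of rates $b,\dots,n-1$. It first exceeds $\ell'$ at $\tau+W$, where $W$ is an independent such sum with rates $b-k,\dots,b-1$. Both variables have log-concave densities, and $\Var\tau\le2M/b^2$. For fixed $\gamma>0$ and $0<\theta\le(1-\gamma)b$,
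\begin{equation}\label{eq:mgf}
\ln\EE e^{\theta(\tau-\EE\tau)}\le\theta^2\Var\tau/\gamma.
\end{equation}
Let $\Phi$ be the tail function of $\tau$, and let $Q(w)=\Phi(y'-w)/\Phi(y)$. Then $\EE Q(W)=1$, and the quantity in the lemma equals $x\,\EE\min\{1,Q(W)\}$.

Let $kL/M\to\infty$, and suppose that $Q(W)$ does not tend to 0 in probability. Along a subsequence there are a constant $\eta>0$ and points $w$ with $Q(w)=\eta$ and $\PP[W\ge w]\ge\eta$. Let $\theta_0$ be the value of $-\Phi'/\Phi$ at the point $y_0$ where $\Phi=n^{-1/2}$. By concavity of $\ln\Phi$,
\[
Q(w+a)\ge\min\{\eta e^{\theta_0a},\sqrt n/x\}\quad(a\ge0),\qquad
\theta_0\ge\frac{L/2-1}{y_0-\EE\tau+2\sqrt{\Var\tau}}.
\]
Also $y_0-\EE\tau\le L/(2\theta)+\theta\Var\tau/\gamma$ by \eqref{eq:mgf}. We may assume one of two cases.

If $M=o(L)$, letting $\gamma\to0$ gives $\theta_0\ge(1-o(1))b$. Since $W$ has an exponential summand of rate at most $b$, we have $\PP[W\ge w+a]\ge\eta e^{-ba}$. Integrating over $0\le a\le C/b$ gives $\EE Q(W)\ge\eta^2C-o(1)$ for every constant $C$, a contradiction.

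If $M=\Omega(L)$, taking $\theta$ to be a small multiple of $b\sqrt{L/M}$ gives $\theta_0=\Omega(b\sqrt{L/M})$. A log-concave density is at most the reciprocal of its standard deviation, so the density of $W$ is at most $b/\sqrt k$. Hence $W\ge w+\eta\sqrt k/(2b)$ with probability at least $\eta/2$. On that event $Q(W)\to\infty$, again a contradiction.

Conversely, suppose $k=O(M/L)$ along a subsequence. Then $G=\sqrt{M/L}=\Omega(1)$ and $k=o(b)$. By \eqref{eq:mgf}, $y\le\ln(n/b)+O(\sqrt{ML}/b)$. So $1-\pi=\Omega(b/n)$ and $n\pi-\ell\le O(\sqrt{ML})$. For $\ell-\lceil G\rceil<j\le\ell$, the second ratio in \eqref{eq:ratio} at $\pi$ is thus at most $1+O(1/G)$. Therefore
\[
\theta_1:=-\Phi'(y)/\Phi(y)\le b/(1+\Omega(G)).
\]
Concavity gives $Q(W)\le e^{\theta_1(W+y-y')}$. Taking expectations,
\[
y'-y\le\theta_1^{-1}\ln\EE e^{\theta_1W}\le\EE W+O(\theta_1k/b^2)=\EE W+O(\sqrt k/b).
\]
Now $W$ is a sum of $k$ exponentials with rates $(1+o(1))b$. It exceeds this bound with probability $\Omega(1)$: this is clear for bounded $k$, and follows from the central limit theorem for $k\to\infty$. On that event $Q(W)\ge1$.
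\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\mu_{\ell_k}\to0$, so that all $\mu_{\ell_j}\to0$. Fix $x_j>0$, and define $\pi^{(j)}$ by $s_{\ell_j}(\pi^{(j)})=x_j$. Then $\pi^{(j)}<p_*$. If $d=O(L)$, then $-s_\ell'/s_\ell\le2n$ on $[0,p_*]$ by \eqref{eq:ratio}. So $n(p_*-\pi^{(j)})\to\infty$, and $R(\pi^{(j)})\to\infty$ by Lemma \ref{lem:A}. Theorem \ref{thm:joint} therefore applies in all cases, and gives
\[
\PP[V_{\ell_j}\ge x_j\text{ for all }j]=\exp\big\{-n\PP[B(\pi^{(j)})\le\ell_j\text{ for some }j]\big\}+o(1).
\]
If the separation condition holds for consecutive levels, it holds for all pairs. By Lemma \ref{lem:indep} with $x=\max x_j$, the pairwise intersections then have probability $o(1/n)$, and the limit is $e^{-\sum x_j}$. If it fails for some pair, the same lemma shows that the probability that both variables are at least 1 does not tend to $e^{-2}$.

Now suppose $\mu_\ell\ge\mu>0$ along a subsequence. If $d\gg L$, then \eqref{eq:trunc} rules out an exponential limit. If $d=O(L)$, then $0<V_\ell\le\mu$ implies $dn-2T_\ell\le R(p_*)=O(1)$. So $V_\ell$ has boundedly many possible values in $[0,\mu]$, which also rules it out.
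\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The separation condition clearly holds when $d=o(L)$, and fails for the stated levels when $d=\Omega(L)$. Let $d=o(L)$. Since $s_0(p_*)\le u(p_*)=O(1)$, we have $np_*\ge L-O(1)$. By \eqref{eq:ratio}, $\mu_{d-2}=O(d/L)=o(1)$.

We have $\lambda_\ell\sim L$. For $np=\lambda_\ell+O(1)$, the sums defining $s_\ell$ and $R$ are dominated by their last terms, so
\[
s_\ell(p)\sim e^{\lambda_\ell-np},\qquad \frac{R(p)}{s_\ell(p)}\sim\frac{\ell!\,\lambda_\ell^{d-1-\ell}}{(d-1)!}.
\]
As $\ln V_\ell=O_P(1)$, these estimates apply at $p(T_\ell)$, which gives the stated scaling.

Finally, $\lambda_0=L$, and $\lambda_\ell-L=\ln(\lambda_\ell^\ell/\ell!)=\Theta(\ell\ln(L/\ell))$ for $\ell\ge1$. So for $\ell\ge1$, we have $(\lambda_\ell/L)^{d-1-\ell}\to1$ if and only if $(d-1-\ell)\ell\ln(L/\ell)=o(L)$. This holds for all levels exactly when $d^2\ln(L/d)=o(L)$, that is, when $d^2\ln L=o(L)$.
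\end{proof}

\section{Final phase}\label{sec:final}

Assume the hypotheses of Theorem \ref{thm:window}, so that we are in Case A with $g=O(1)$. A \emph{state} consists of the graph induced on the vertices of positive capacity, together with their capacities. Write $U$, $e$ and $N$ for its number of vertices, number of edges and total capacity.

A random state is \emph{uniform} if, given $(U,e,N)$, its graph is uniformly random and its capacities form an independent uniform composition of $N$ into $U$ positive parts. A sequence of uniform states is \emph{regular} if $N$ has the parity of $dn$ and, in probability, $N\to\infty$, $U/N\to1-\rho$ and $e/U^2\to0$. The initial states defined by blocks in the introduction form a regular sequence.

\begin{lem}\label{lem:regular}
If $t\to0$ slowly enough, the state of the $d$-process at time $t$ is within total variation distance $o(1)$ of a regular sequence.
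\end{lem}

\begin{proof}
We first show that the maximum codegree of the final graph is $o_P(d)$. Fix a small $\gamma>0$ and two vertices. While $U\ge n^\gamma$, each of the at most $2d$ edges meeting them creates a common neighbor with conditional probability at most $2d/(n^\gamma-d)$. By a union bound, w.h.p.\ all codegrees are $O(1/\gamma)$ during this period. Let $u(p')=n^{2\gamma}$. When the period ends, w.h.p.\ $P-\zeta\ge p'$, by \eqref{eq:sand2}, \eqref{eq:small} and Lemma \ref{lem:conc}. By Lemma \ref{lem:A}, $s_j(p')=o(1)$ for some $j=d-O(\gamma L)$. So by \eqref{eq:sand}, w.h.p.\ each vertex gains only $O(\gamma L)$ further edges. As $\gamma$ is arbitrary, the claim follows.

For fixed $k$, edges arrive at bounded rate once $U\le k+1$. Hence $\PP[U(t)<k]=O(t)$, and $U\to\infty$ in probability. By \eqref{eq:small}, $\zeta=o_P(1/n)$ and $U=O_P(t^{-5/4})$. Apply \eqref{eq:sand2} and Lemma \ref{lem:conc} with $u(\bar p)\to\infty$ slowly. We get $U=(1+o_P(1))u(P)$ and $N=(1+o_P(1))R(P)$. Since $u(P)=n^{o(1)}$, Stirling's formula gives $d/(nP)\to\rho$. By \eqref{eq:ratio}, $U/N\to1-\rho$ in probability. Lemma \ref{lem:density} gives $e/U^2\le t+O_P(U^{-1/2})$.

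Now condition on $\cU=K$, on the ringing times outside $K$, and, for each $w\notin K$, on the unordered set of times of the pairs from $w$ to $K$. Reveal the neighbors in $K$ of each $w\notin K$ that has at least two, and let $z_v$ count such $w$ adjacent to $v\in K$. In the process freed on $K$, the vertices outside $K$ with exactly one neighbor in $K$ choose it independently and uniformly. Condition also on $e$, which fixes $N$. A graph $H$ on $K$ with capacities $c_v\ge1$ then has probability proportional to
\[
\prod_{v\in K}\frac1{(d-z_v-k_v)!},\qquad k_v=\deg_Hv+c_v,\quad \sum_vk_v=2e+N\le N^2.
\]
If $t\to0$ slowly enough, the codegree bound gives $N^2(N^2+\max z_v)=o_P(d)$. Each weight is then $(1+o_P(1))d^{2e+N}/\prod_v(d-z_v)!$, uniformly in $H$ and $(c_v)$.
\end{proof}

Fix $y_0$. The \emph{ending} of a process consists of its final state and all its states of total capacity at most $y_0$, each taken up to relabeling. As in the final phase of \cite{Hof}, we compare endings by means of a binary string.

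\begin{lem}\label{lem:ending}
For any two regular sequences of initial states, the total variation distance between the laws of the endings tends to 0.
\end{lem}

\begin{proof}
In a uniform composition of $N\ge2$ into $U$ parts, a given part equals 1 with probability $(U-1)/(N-1)$. After we reduce that part by 1, deleting it if it vanishes, the composition is again uniform given its number of parts. So a process with a uniform initial state can be generated as follows. Choose a uniform binary string of length $N$ that has $U$ ones and ends in a one. At each step add a uniformly random ordered non-edge, read the next two digits, and delete the ends whose digits are 1. Given this history, the capacities remain a uniform composition.

Condition on the string and on the initial value of $e$. Let $U_y$ count the ones among the last $y$ digits; this is the number of vertices when the total capacity is $y$. The graph remains uniform given its number of edges, which evolves as a Markov chain. The digits $00$ increase $e$ by 1. Other digits reduce the number of vertices from $U$ to some $U'<U$. In that case the old edges are uniform among the $\binom U2-1$ pairs other than the chosen one. So the new value of $e$ is hypergeometric, stochastically increasing in $e$, with mean $e\binom{U'}2/(\binom U2-1)$. For $U'\ge2$,
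\begin{equation}\label{eq:contract}
\frac{\binom{U'}2}{\binom U2-1}\le\frac{U'(U'+1)}{U(U+1)}.
\end{equation}
Thus $e/(U(U+1))$ does not increase in expectation at such a step, and it increases by at most $U^{-2}$ at a step $00$.

Let $y<y'$ be constants of the right parity, and put $\eta(y)=e_N/U_N^2+\sum_{y<x\le N}U_x^{-2}$, where $e_N$ is the initial number of edges. By Hoeffding's inequality, $U_x\ge(1-\rho)x/2$ for all $x\in[y,N]$, with probability $1-O(e^{-\Omega(y)})-o(1)$. On this event $\eta(y)=O(1/y)+o_P(1)$.

The process is stuck only when its graph is complete. Then $e/(U(U+1))\ge1/4$, provided $U\ge3$. So if $U_y\ge3$, the maximal inequality for supermartingales shows that it is stuck before total capacity $y$ with probability at most $4\eta(y)$.

Couple the chain monotonically with the chain restarted from $e=0$ at total capacity $y'$. By \eqref{eq:contract}, on the event that the first chain reaches $y$, their difference there has expectation at most $y(y+1)\eta(y')$. The restarted chain depends only on the last $y'$ digits. For every regular sequence these converge to the same law: a final one, preceded by independent Bernoulli($1-\rho$) digits.

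For $y\ge y_0$, the law of the ending is determined by that of $(U,e)$ at total capacity $y$, provided this capacity is reached. Take the limit along the two sequences, then let $y'\to\infty$, and finally let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By Lemma \ref{lem:ending}, the laws of the endings of the block processes form a Cauchy sequence in total variation. By Lemmas \ref{lem:regular} and \ref{lem:ending}, the ending of the $d$-process has the same limit. For $0\le y<y_0$ and all $k$, the events $dn-2T_{d-k}\ge y$ and $Y_{N,k}\ge y$ are the same function of the ending. So all joint probabilities of such events have common limits.

It remains to check that no mass escapes to $+\infty$. Let $y\to\infty$ slowly and $R(p)=y$. By \eqref{eq:ratio} and Lemma \ref{lem:A}, $s_{d-k}(p)=\Theta(y)$. Theorem \ref{thm:joint} then gives $\PP[dn-2T_{d-k}\ge y]\to0$.
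\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{Bre} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{Cha} S. Chatterjee, Estimation in spin glasses: a first step, \emph{Ann. Statist.} 35 (2007), 1931--1946.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Hof} J. Hofstad, Behaviour of the minimum degree throughout the $d$-process, \emph{Combin. Probab. Comput.} (2024); arXiv:2308.16111.

\bibitem{HR} J. H\"usler and R.-D. Reiss, Maxima of normal random vectors: between independence and complete dependence, \emph{Statist. Probab. Lett.} 7 (1989), 283--286.

\bibitem{RSW} B. R\'ath, M. Sz\H{o}ke and L. Warnke, Local limit of the random degree constrained process, \emph{Electron. J. Probab.} 31 (2026), 1--65.

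\bibitem{RW92} A. Ruci\'nski and N. Wormald, Random graph processes with degree restrictions, \emph{Combin. Probab. Comput.} 1 (1992), 169--180.

\bibitem{RW97} A. Ruci\'nski and N. Wormald, Random graph processes with maximum degree 2, \emph{Ann. Appl. Probab.} 7 (1997), 183--199.

\bibitem{RW23} A. Ruci\'nski and N. Wormald, Sharper analysis of the random graph $d$-process via a balls-in-bins model, arXiv:2311.04743.

\bibitem{Wor} N. Wormald, The differential equation method for random graph processes and greedy algorithms, in \emph{Lectures on Approximation and Randomized Algorithms}, PWN, 1999, 73--155.

\end{thebibliography}

\end{document}
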